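\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\ba{\mathbf{a}}
\newcommand\cP{\mathcal{P}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Fermat equations and a product of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the bound of Browning and Dietmann for the number
of equations $a_1x_1^d+a_2x_2^d+a_3x_3^d=0$ with bounded coefficients that
have a non-trivial rational solution. No sieve theorem is used, and the only
analytic input is Mertens' estimate for sums of reciprocals of primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ be an integer. This note is concerned with how rarely the
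projective plane curve
\begin{equation}\label{eq:curve}
C_d:\quad a_1x_1^d+a_2x_2^d+a_3x_3^d=0
\end{equation}
has a rational point, as $\ba=(a_1,a_2,a_3)$ runs through $\ZZ^3$.
Write $|\ba|=\max_i|a_i|$, and for $H\geq 2$ put
$$
N_d(H):=\#\{\ba\in\ZZ^3: |\ba|\leq H,\ C_d(\QQ)\neq\emptyset\}.
$$
The letters $p,q$ are reserved for primes, $\phi$ is Euler's function, and
implied constants depend on nothing but $d$. Our aim is a simple proof of the
following result of Browning and Dietmann \cite[Theorem 1]{bd}.

\begin{thm}\label{t:main}
We have
$$
N_d(H)\ll\frac{H^3}{(\log H)^{\psi(d)}},\quad\text{where}\quad
\psi(d):=\frac{3}{\phi(d)}\Big(1-\frac1d\Big).
$$
\end{thm}

The omitted case $d=1$ is trivial, since $\psi(1)=0$. The case $d=2$ goes
back to Serre \cite{serre}, and was sharpened to an asymptotic formula by Guo
\cite{guo} under restrictions on the coefficients.

Our argument gives more at no extra cost. Let $L_d(H)$ count the
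$\ba\in\ZZ^3$ with $|\ba|\leq H$ such that $C_d(\QQ_p)\neq\emptyset$ for
every $p$.

\begin{thm}\label{t:local}
We have
$$
L_d(H)\ll\frac{H^3}{(\log H)^{\Delta(d)}},
$$
where
$$
\Delta(d):=\frac{3}{\phi(d)}\sum_{r\in(\ZZ/d\ZZ)^*}
\Big(1-\frac{1}{\gcd(d,r-1)}\Big).
$$
\end{thm}

This contains Theorem \ref{t:main}, because $N_d(H)\leq L_d(H)$ and the term
$r=1$ alone contributes $\psi(d)$ to $\Delta(d)$. The exponent $\Delta(d)$ is
not new. It arises from the general upper bound of Loughran and Smeets
\cite{ls}, and the asymptotic formula of Koymans, Paterson, Santens and Shute
\cite[Theorem 1.1]{kpss} shows that it cannot be increased in Theorem
\ref{t:local}.

Apart from a local calculation, the proof in \cite{bd} has three stages: a
reduction to coprime coefficients free of $d$th powers, the large sieve in
three dimensions, and a lower bound for the sum of a multiplicative function.
Working modulo $p^2$, as in \cite{serre} and \cite{ls}, removes the first
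stage, and we borrow this device in \S\ref{s:local}. The other two stages
carry the analytic difficulty. They are also present in \cite{ls}, while
\cite{kpss} rests on deeper estimates for character sums.

We replace both stages by a single observation. Divide the primes up to a
small power of $H$ into blocks, and let $S_P$ be the number of primes in the
block $P$ that obstruct the solubility of \eqref{eq:curve}. Then
$$
\prod_P(1-S_P)^2
$$
is never negative, and it equals $1$ for a soluble equation. In
\S\ref{s:squares} we choose the blocks and average this product using the
Chinese remainder theorem.

The nearest relative of this argument is Hooley's almost pure sieve
\cite{hooley}, as simplified by Ford and Halberstam \cite{fh}, and the idea of
multiplying one majorant for each block of primes is taken from there. The
use of a square as a majorant is Selberg's idea, and the second moment of
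$S_P$ is computed as in Tur\'an \cite{turan}. In the Brun--Hooley sieve the
majorants are inclusion--exclusion sums, truncated at a depth that grows from
block to block. What we add, and have not seen elsewhere, is that the blocks
can be made so thin that the one polynomial $(1-S)^2$ serves for all of them.
There are then no truncation errors to estimate, no weights to optimise and
no multiplicative functions to sum.

The only analytic result that we quote is Mertens' theorem \cite{mertens}
(see \cite[Corollary 4.12]{mv}), which is needed in \cite{bd} too. It states
that
\begin{equation}\label{eq:mertens}
\sum_{\substack{p\leq x\\ p\equiv r \bmod m}}\frac1p
=\frac{\log\log x}{\phi(m)}+O_m(1)
\end{equation}
for $x\geq 2$ and $\gcd(r,m)=1$. We use it with $m=1$ and $m=d$.

\section{A local obstruction}\label{s:local}

Say that $p$ \emph{obstructs} $\ba\in\ZZ^3$ if, for some ordering $i,j,k$ of
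$1,2,3$, we have
$$
p\mid a_i,\qquad p^2\nmid a_i,\qquad p\nmid a_ja_k,
$$
and $-a_j/a_k$ is not a $d$th power in $\FF_p^*$. In this case
$C_d(\QQ_p)=\emptyset$. Indeed, a point could be represented by
$x_1,x_2,x_3\in\ZZ_p$, not all divisible by $p$. The congruence
$a_jx_j^d+a_kx_k^d\equiv0\pmod p$ forces $p\mid x_j$ and $p\mid x_k$. Since
$d\geq2$ we obtain $p^2\mid a_ix_i^d$, so that $p\mid x_i$ as well, which is
a contradiction.

Let $\xi_p(\ba)$ be $1$ if $p$ obstructs $\ba$, and $0$ otherwise. This
depends only on $\ba$ modulo $p^2$. The three choices of $i$ are mutually
exclusive, and the $d$th powers have index $\gcd(d,p-1)$ in the cyclic group
$\FF_p^*$. Hence the proportion of classes modulo $p^2$ with $\xi_p=1$ is
\begin{equation}\label{eq:delta}
\delta_p=\frac3p\Big(1-\frac1p\Big)^3\Big(1-\frac1{\gcd(d,p-1)}\Big)
\leq\frac3p.
\end{equation}
In \S\ref{s:squares} we prove that there is an absolute constant $A>0$ such
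that
\begin{equation}\label{eq:key}
L_d(H)\ll H^3\exp\Big(-\sum_{p\leq z}\delta_p\Big)+H^2z^A
\end{equation}
for all $H,z\geq2$.

We first check that this gives the theorems. Since $\gcd(d,p-1)$ depends only
on $p$ modulo $d$, it follows from \eqref{eq:mertens} and \eqref{eq:delta}
that
\begin{align*}
\sum_{p\leq z}\delta_p
&=\sum_{p\leq z}\frac3p\Big(1-\frac1{\gcd(d,p-1)}\Big)+O(1)\\
&=\Delta(d)\log\log z+O(1).
\end{align*}
We may suppose that $H\geq 2^{2A}$. The choice $z=H^{1/(2A)}$ in
\eqref{eq:key} then gives
$$
L_d(H)\ll\frac{H^3}{(\log H)^{\Delta(d)}}+H^{5/2}.
$$
Thus Theorem \ref{t:local}, and with it Theorem \ref{t:main}, follows from
\eqref{eq:key}.

\section{A product of squares}\label{s:squares}

To prove \eqref{eq:key} we need blocks of primes that are thin, but not too
numerous. Both requirements will be met because $\sum n^{-2}$ converges.

\begin{lemma}
There is an absolute constant $c>0$ such that, for every $z\geq2$, the primes
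up to $z$ have a partition $\cP$ into non-empty blocks with
\begin{enumerate}
\item[(i)] $\sum_{P\in\cP}\big(\sum_{p\in P}1/p\big)^2\ll1$,
\item[(ii)] $\prod_{P\in\cP}\max P\leq z^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t(p):=\sum_{p<q\leq z}1/q$, and let $\cP$ consist of the non-empty sets
among
$$
P_n:=\{p\leq z:\ n^2\leq e^{t(p)}<(n+1)^2\}\qquad(n=1,2,\ldots).
$$
Let $u$ and $v$ be the least and greatest elements of such a set $P_n$. Then
$$
\sum_{p\in P_n}\frac1p\leq\frac1u+t(u)-t(v)
\leq\frac1u+2\log\frac{n+1}{n}\leq\frac1u+\frac2n.
$$
The square of this is at most $2/u^2+8/n^2$. Different blocks have different
values of $u$ and of $n$, and so (i) follows. Next, \eqref{eq:mertens} with
$m=1$ gives
$$
n^2\leq e^{t(v)}\ll\frac{\log z}{\log v}.
$$
Thus $\log v\ll n^{-2}\log z$, and summing over $n$ gives (ii).
\end{proof}

We can now prove \eqref{eq:key}. With $\cP$ as in the lemma, define functions
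on $\ZZ^3$ by
$$
S_P:=\sum_{p\in P}\xi_p,\qquad W:=\prod_{P\in\cP}(1-S_P)^2.
$$
If $\ba$ is counted by $L_d(H)$ then no prime obstructs it, and so
$W(\ba)=1$. As $W\geq0$ everywhere, we have
\begin{equation}\label{eq:majorant}
L_d(H)\leq\sum_{|\ba|\leq H}W(\ba).
\end{equation}

For a function $f:\ZZ^3\to\RR$ that is periodic modulo some $m$, let $\EE(f)$
be its mean over $(\ZZ/m\ZZ)^3$. Thus $\EE(\xi_p)=\delta_p$. By the Chinese
remainder theorem, $\EE(fg)=\EE(f)\EE(g)$ when $f$ and $g$ have coprime
periods. Writing $\sigma_P:=\sum_{p\in P}\delta_p$ and using $\xi_p^2=\xi_p$,
we find that
$$
0\leq\EE\big((1-S_P)^2\big)
=1-\sigma_P+\sum_{\substack{p,q\in P\\p\neq q}}\delta_p\delta_q
\leq1-\sigma_P+\sigma_P^2\leq e^{-\sigma_P+\sigma_P^2}.
$$
The factors of $W$ belonging to different blocks have coprime periods.
Moreover $\sum_P\sigma_P^2\ll1$, by \eqref{eq:delta} and part (i) of the
lemma. Hence
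\begin{equation}\label{eq:mean}
\EE(W)\leq\prod_{P\in\cP}e^{-\sigma_P+\sigma_P^2}
\ll\exp\Big(-\sum_{p\leq z}\delta_p\Big).
\end{equation}

It remains to compare the sum in \eqref{eq:majorant} with $\EE(W)$. Any
$f:\ZZ^3\to\{0,1\}$ that is periodic modulo $m$ satisfies
\begin{equation}\label{eq:box}
\sum_{|\ba|\leq H}f(\ba)=8H^3\,\EE(f)+O(mH^2).
\end{equation}
This is trivial for $m>H$. For $m\leq H$ it holds because each of the $m^3$
residue classes contains $(2H/m)^3+O(H^2/m^2)$ vectors with $|\ba|\leq H$.

Put $D:=\prod_{P\in\cP}\max P$. The expression $1-S_P$ has
$1+\#P\leq\max P$ terms, so multiplying out $W$ gives at most $D^2$ terms
$\pm f$. Each $f$ is a product of functions $\xi_p$, with at most two primes
from each block. It therefore takes values in $\{0,1\}$ and has a period
$m\leq D^4$. Applying \eqref{eq:box} to every term, we obtain
$$
\sum_{|\ba|\leq H}W(\ba)=8H^3\,\EE(W)+O(D^6H^2).
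$$
Here $D\leq z^c$, by part (ii) of the lemma. Together with
\eqref{eq:majorant} and \eqref{eq:mean}, this proves \eqref{eq:key} with
$A=6c$, and hence both theorems.

\end{document}
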